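\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\boldsymbol{g}}
\newcommand{\h}{\boldsymbol{h}}
\newcommand{\cb}{\boldsymbol{c}}
\newcommand{\B}{\boldsymbol{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\du}{\,\mathrm{d}u}

\title{Tail estimation under generalised regular variation\\ of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let the tail quantile function of a distribution be generalised regularly varying of order $n$, with rate functions $g_1,\ldots,g_n$ of indices $b_1\geq\cdots\geq b_n$. The accuracy of the classical tail estimators is limited by $g_2/g_1$, and that of their bias-corrected versions by $g_3/g_1$. We show that for every $n$ the attainable accuracy is governed by $g_n/g_1$, and that it can be reached without knowing the order, the rate functions or the index matrix. If $b_2<b_1$, one estimator of the extreme-value index $\gamma=b_1\in\mathbb{R}$ has error $N^{-|\rho|/(1+2|\rho|)+o(1)}$, where $N$ is the sample size and $\rho=b_n-b_1$. For the Student, Burr, Fr\'echet and many other distributions, its error is therefore $N^{-1/2+o(1)}$. A companion result for extreme quantiles holds for every index matrix and includes $\Pi$-variation of arbitrary order. Lower bounds show that the rates cannot be improved. For a given order and distinct indices we also find the exact efficiency bound for $\gamma>-1/2$: removing the terms $2,\ldots,m$ leads to the asymptotic variance $(1+\gamma)^2\prod_{j=2}^m\{1+1/(\gamma-b_j)\}^4$.
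\end{abstract}

\tableofcontents

\section{Introduction}

This paper determines how accurately the tail of a distribution function $F$ can be estimated from a sample of size $N$ when the tail quantile function $U(t)=\inf\{x:F(x)\geq1-1/t\}$ satisfies
\begin{equation}\label{E:aim}
U(xt)=U(t)+\sum_{i=1}^n h_i(x)g_i(t)+o(g_n(t)),\qquad x>0,\ t\to\infty.
\end{equation}
Each rate function $g_i$ is of smaller order than the one before, and $|g_i|$ is regularly varying with some index $b_i$. Neither the $g_i$ nor the limit functions $h_i$ are known. The targets are the extreme-value index $\gamma=b_1$ and the quantiles $U(y)$, $y\geq N$, which lie at or beyond the edge of the sample.

An estimator built on the $k$ largest observations has a random error of order $k^{-1/2}$. Put $A=|g_n/g_1|$ and $\rho=b_n-b_1\leq0$, and call a sequence $k_N$ \emph{admissible} if
\begin{equation}\label{E:adm}
k_N\to\infty,\qquad k_N/N\to0,\qquad \sqrt{k_N}\,A(N/k_N)=O(1).
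\end{equation}
For such a sequence the last term of \eqref{E:aim} is hidden by the noise. The earlier terms need not be, and they must be removed before the accuracy $k_N^{-1/2}$ can be reached. If $\rho<0$, the largest admissible sequences are of size $N^{2|\rho|/(1+2|\rho|)+o(1)}$.

The case $n=1$ of \eqref{E:aim} is the condition for $F$ to lie in a max-domain of attraction. The case $n=2$ \cite{dHS} underlies the limit theory of the classical estimators \cite{dHF}. At that order, the rate $k_N^{-1/2}$ was shown to be optimal by Hall and Welsh \cite{HW} and Drees \cite{Drees}. For heavy tails it is attained adaptively, up to an unavoidable factor $\sqrt{\log\log N}$, in \cite{CK,BT}. Estimators that remove the second term go back to \cite{Peng,BDGM,FH}. Their analysis calls for $n=3$ \cite{FAdHL}; see \cite{CGH,CdHZ}, and \cite{HCG} for a recent comparison. Arbitrary $n$ was introduced by Wang and Cheng \cite{WC}, and its structure theory is due to Omey and Segers \cite{OS}. Higher-order conditions have been used for heavy tails in \cite{CM} and, to bound the approximation error of neural networks, in \cite{AGG}. We know of no estimator shown to attain the accuracy $k_N^{-1/2}$ for general $n$, even when $n$ is given.

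This leaves the following questions:
\begin{itemize}
\item Can bias correction be continued to every order, and without knowing the order? How close can one get to the parametric rate $N^{-1/2}$?
\item Does a higher order help when all the indices are equal, as for the normal distribution?
\item What are the limits to the accuracy of any estimator?
\item How much variance does each correction cost?
\end{itemize}

The answers are as follows. If $b_2<b_1$, which is the usual assumption of a negative second-order parameter, a single estimator of $\gamma$ has error at most
\[
\omega_N\sqrt{\log\log N/k_N}
\]
for every order and every admissible $k_N$, where $\omega_N\to\infty$ as slowly as we please (Theorem~\ref{T:index}). For Student's distribution with four degrees of freedom, second-order theory gives the rate $N^{-1/4}$ and third-order theory $N^{-1/3}$; we obtain $N^{-1/2+o(1)}$. Extreme quantiles can be estimated with relative error $k_N^{-1/2+\eps}$ whatever the indices are (Theorem~\ref{T:quantile}). For the normal distribution this is smaller than every power of $1/\log N$. The rates are essentially unimprovable, even at fixed distributions (Theorem~\ref{T:lower}). Finally, correcting for a term of index $b_j$ multiplies the efficient variance by $\{1+1/(\gamma-b_j)\}^4$ (Theorem~\ref{T:eff}).

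Everything rests on the index matrix of \cite{OS}. By the Cayley--Hamilton theorem, the increments of $U$ along a geometric grid satisfy a linear recurrence, up to an error of order $g_n$. The small roots of this recurrence may be impossible to estimate. However, the difference of two fitted sequences satisfies a recurrence too, and this controls both the dominant root and the extrapolated values. The dyadic grid is that of Pickands \cite{Pickands}, and recovering exponents from a recurrence is Prony's method. The choice of threshold follows Lepski \cite{Lepski}, in the form given by Goldenshluger and Nemirovski \cite{GN1}, who also studied regression functions close to solutions of unknown differential equations \cite{GN2}.

\subsection{Outline}

Section~\ref{S:prelim} recalls generalised regular variation and proves two inequalities for recurrences. Section~\ref{S:spacings} links recurrences to the sample. The adaptive estimators are constructed in Section~\ref{S:adapt}, and the lower bounds follow in Section~\ref{S:lower}. Asymptotic normality and efficiency are treated in Section~\ref{S:eff}. The examples in Section~\ref{S:examples} include all Hardy-field distributions in a max-domain of attraction.

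\subsection{Conventions}

The sample is $X_i=U(1/V_i)$, $1\leq i\leq N$, with $V_i$ independent and uniform on $(0,1)$. Its $i$th largest value is $X_{(i)}=U(1/V_{i:N})$. Constants $C$ do not depend on $N$ and may change from line to line. An estimator is set to zero where its definition makes no sense. Our estimators are defined by semi-algebraic conditions, so minimisers can be selected measurably. All results are asymptotic, and we make no claim about small samples.

\section{Preliminaries}\label{S:prelim}

\subsection{Generalised regular variation}

A \emph{rate vector} is a column $\g=(g_1,\ldots,g_n)'$ of measurable functions, each eventually of constant sign, with $g_{i+1}=o(g_i)$.

\begin{definition}
Let $n\geq2$. We say that $F$ satisfies $(G_n)$ if there are a rate vector $\g$ with $g_1>0$, an upper triangular matrix $\B$ and a row vector $\cb$ with $c_1>0$ such that, for all $x>0$,
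\begin{equation}\label{E:grv}
U(xt)=U(t)+\h(x)\g(t)+o(g_n(t)),\qquad \g(xt)=x^{\B}\g(t)+o(g_n(t)),
\end{equation}
where $\h(x)=\cb\int_1^xu^{\B}u^{-1}\du$.
\end{definition}

By \cite[Section~3]{OS}, this structure follows from \eqref{E:aim} when the $g_i$ are measurable and the $h_i$ are linearly independent, after a change of sign of $g_1$ if necessary. We do not require independence. The diagonal of $\B$ is $b_1\geq\cdots\geq b_n$, and $h_1(x)=c_1\int_1^xu^{\gamma-1}\du$.

We use Potter's bounds for scalar regularly varying functions \cite[Theorem~1.5.6]{BGT} and two results from \cite[Theorems~4.1, 4.2 and 4.6]{OS}. First, \eqref{E:grv} holds locally uniformly in $x$. In particular, uniformly in $|\zeta|\leq1$,
\begin{equation}\label{E:local}
U(te^\zeta)-U(t)=\h(e^\zeta)\g(t)+o(g_n(t))=O\{|\zeta|g_1(t)+|g_n(t)|\}.
\end{equation}
Second, for each $\delta>0$ and all large $t$,
\begin{equation}\label{E:potter}
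\|\g(xt)-x^{\B}\g(t)\|\leq\delta x^{\gamma+\delta}|g_n(t)|,\qquad x\geq1.
\end{equation}

\subsection{Linear recurrences}

For a real sequence $p=(p(i))_{i\geq0}$, put $(Sp)(i)=p(i+1)$ and $\|p\|_m=\max_{0\leq i<2m}|p(i)|$. Let $\PP_m(z)$ be the set of sequences such that
\[
(S-z_1)\cdots(S-z_m)p=0\qquad\text{for some }z_1,\ldots,z_m\in[0,z].
\]
We call $z_1,\ldots,z_m$ the \emph{roots} of $p$. The sets $\PP_m(z)$ increase with $m$ and $z$, and the difference of two members of $\PP_m(z)$ lies in $\PP_{2m}(z)$. By compactness of the set of roots, every vector of length $2m$ has a best approximation in $\PP_m(z)$ for $\|\cdot\|_m$. If $T$ is a monic polynomial of degree less than $2m$ with all its zeros in $[0,z]$, then
\begin{equation}\label{E:filter}
|(T(S)p)(0)|\leq(1+z)^{2m}\|p\|_m.
\end{equation}

\begin{lemma}[The dominant root]\label{L:root}
Let $m\geq2$ and $1/m\leq z'\leq z\leq m$. Let $p(i)=az^i+q(i)$ and $p'(i)=a'(z')^i+q'(i)$, with $q\in\PP_{m-1}(z-1/m)$ and $q'\in\PP_{m-1}(z'-1/m)$. Then
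\[
|a|(z-z')\leq(m+1)^{4m}\|p-p'\|_m.
\]
\end{lemma}

\begin{proof}
Let $T$ be the monic polynomial of degree $2m-1$ whose zeros are $z'$ and the roots of $q$ and $q'$. Then $T(S)$ annihilates $q$ and $p'$, so $(T(S)(p-p'))(0)=aT(z)$. Since $T(z)\geq(z-z')m^{-(2m-2)}$, the claim follows from \eqref{E:filter}.
\end{proof}

\begin{lemma}[Extrapolation]\label{L:extra}
If $z>0$ and $r\in\PP_{2m}(z)$, then
\[
|r(i)|\leq(2i+1)^{2m}z^i\max(1,z^{-2m})\|r\|_m,\qquad i\geq0.
\]
\end{lemma}

\begin{proof}
On replacing $r(i)$ by $z^{-i}r(i)$, we may assume $z=1$. Newton's interpolation formula for the polynomial $w^i$ at the roots $z_1,\ldots,z_{2m}$ gives
\[
r(i)=(S^ir)(0)=\sum_{l=0}^{2m-1}\lambda_l\,\{(S-z_1)\cdots(S-z_l)r\}(0),
\]
where $\lambda_l$ is a divided difference of order $l$ of $w^i$ on $[0,1]$. Thus $|\lambda_l|\leq i^l$ for $l\geq1$ and $|\lambda_0|\leq1$. The second factor is at most $2^l\|r\|_m$ in absolute value. Sum over $l$.
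\end{proof}

\section{Dyadic spacings}\label{S:spacings}

Let $x\in[1,2)$, possibly depending on $N$, and let $m=m_N\to\infty$. For integers $j\geq1$ with $x2^j\leq N$, put
\[
t_j=\frac{N}{x2^j},\qquad Y_j=X_{(\lceil x2^j\rceil)},\qquad D_j=Y_{j-1}-Y_j,\qquad e_j=4\sqrt{2^{-j}\log j},
\]
with $Y_0=X_{(\lceil x\rceil)}$. The spacing $D_j$ estimates $\Delta(t_j)$, where $\Delta(t)=U(2t)-U(t)$. The \emph{data at level} $J\geq3m$ are $d_J(i)=D_{J-i}$, $0\leq i<2m$. We compare them with
\[
p_J(i)=\h(2)\,2^{i\B}\g(t_J),\qquad i\geq0.
\]
By the Cayley--Hamilton theorem, $p_J\in\PP_n(2^\gamma)$, with roots $2^{b_1},\ldots,2^{b_n}$.

\begin{proposition}\label{P:data}
Let $F$ satisfy $(G_n)$, let $k_N$ be admissible and let $\delta>0$. Let $J_N$ be the largest integer with $x2^{J_N}\leq k_N$, and assume $3m\leq J_N$. There are a constant $C$ and events of probability tending to one on which, for all $m<J\leq J_N$:
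\begin{enumerate}
\item[(a)] $|Y_J-U(t_J)|\leq Ce_JD_J$, and $D_J\sim h_1(2)g_1(t_J)$ uniformly in $J$;
\item[(b)] for all $i\geq0$,
\[
|\Delta(2^it_J)-p_J(i)|\leq Ce_JD_J2^{(\gamma+\delta)i},\qquad \Delta(2^it_J)\geq C^{-1}D_J2^{(\gamma-\delta)i};
\]
\item[(c)] $\|d_J-p_J\|_m\leq C^me_JD_J$ if $J\geq3m$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $m\leq j\leq J_N$ we have $t_j\geq N/k_N\to\infty$. Potter's bound and \eqref{E:adm} give
\begin{equation}\label{E:bias}
A(t_j)\leq C(t_jk_N/N)^{1/2}A(N/k_N)\leq C2^{-j/2}\leq Ce_j.
\end{equation}
Chernoff's bounds for the binomial distribution give
\[
\Pr\{|\log(NV_{l:N}/l)|>z\}\leq2\exp(-lz^2/3),\qquad0<z\leq1.
\]
Take $l=\lceil x2^j\rceil$ and $z=3e_j/4$, and note that $0\leq\log(l/(x2^j))\leq2^{-j}\leq e_j/4$. With probability at least $1-2\sum_{j\geq m}j^{-3}$, we obtain $Y_j=U(t_je^{\zeta_j})$ with $|\zeta_j|\leq e_j$ for all $m\leq j\leq J_N$. We work on this event.

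(a) By \eqref{E:local} and \eqref{E:bias}, $|Y_j-U(t_j)|\leq Ce_jg_1(t_j)$. Hence
\begin{equation}\label{E:D}
|D_j-\Delta(t_j)|\leq Ce_jg_1(t_j),\qquad m<j\leq J_N.
\end{equation}
As $\Delta(t)\sim h_1(2)g_1(t)$ and $\sup_{j\geq m}e_j\to0$, assertion (a) follows.

(b) We have $\Delta(2^it)=\h(2)\g(2^it)+O(g_n(2^it))$, and $|g_n(2^it)|\leq C2^{(\gamma+\delta)i}|g_n(t)|$ because $b_n\leq\gamma$. The first inequality now follows from \eqref{E:potter}, \eqref{E:bias} and (a). The second is Potter's bound for $\Delta$, combined with (a).

(c) Combine (b) with \eqref{E:D} at $j=J-i$, using $t_{J-i}=2^it_J$, $e_{J-i}\leq2^{i/2}e_J$ and $g_1(2^it_J)\leq C2^{(\gamma+\delta)i}g_1(t_J)$.
\end{proof}

\section{Adaptive estimation}\label{S:adapt}

Fix a sequence $\omega_N\to\infty$ with $\omega_N\leq\log N$, and put $m=\lfloor(\log\omega_N)^{1/3}\rfloor$. The estimators of this section use no information about $F$.

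\subsection{The extreme-value index}

Take $x=1$. Say that $z\in[1/m,m]$ is \emph{accepted at level} $J$, where $3m\leq J\leq\log_2N$, if $D_J>0$ and there is a sequence $p(i)=az^i+q(i)$ with
\begin{equation}\label{E:accept}
a\geq D_J/2,\qquad q\in\PP_{m-1}(z-1/m),\qquad\|d_J-p\|_m\leq2^{m^2}e_JD_J.
\end{equation}
Let $Z_J$ be the set of $z$ accepted at all the levels $3m,\ldots,J$. Let $\hat J$ be the largest $J$ for which $Z_J$ is non-empty, and put
\[
\hat\gamma_N=\log_2\inf Z_{\hat J}.
\]
This estimator is invariant under changes of location and scale.

\begin{theorem}[Adaptive estimation of the index]\label{T:index}
Let $F$ satisfy $(G_n)$ for some $n\geq2$, with $b_2<b_1$. For every admissible sequence $k_N$,
\[
\Pr\Bigl\{|\hat\gamma_N-\gamma|\leq\omega_N\sqrt{\log\log N/k_N}\Bigr\}\to1.
\]
In particular, $\hat\gamma_N-\gamma=O_P(N^{-|\rho|/(1+2|\rho|)+\eps})$ for every $\eps>0$. If the hypothesis holds with $|\rho|$ arbitrarily large, then $\hat\gamma_N-\gamma=O_P(N^{-1/2+\eps})$ for every $\eps>0$.
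\end{theorem}

\begin{proof}
As $\rho<0$, the sequence $\max(k_N,\log N)$ is admissible. We may therefore assume $k_N\geq\log N$, so that $3m\leq J_N$ for large $N$. Work on the event of Proposition~\ref{P:data}.

The number $z=2^\gamma$ is a simple eigenvalue of $2^{\B}$, and the first unit vector is an eigenvector for it. Let $\boldsymbol{\Pi}$ be the corresponding spectral projection. Then $p_J(i)=a_Jz^i+q_J(i)$, where $q_J$ has roots $2^{b_2},\ldots,2^{b_n}$ and
\[
a_J=\h(2)\boldsymbol{\Pi}\g(t_J)=h_1(2)g_1(t_J)+O(g_2(t_J))\sim D_J,
\]
uniformly in $3m\leq J\leq J_N$. For large $N$ we have $m\geq n$, $z\in[1/m,m]$, $2^{b_2}\leq z-1/m$ and $C^m\leq2^{m^2}$. By Proposition~\ref{P:data}(c), the sequence $p_J$ then satisfies \eqref{E:accept} at all these levels. Thus $z\in Z_{J_N}$, whence $\hat J\geq J_N$ and $Z_{\hat J}\subset Z_{J_N}$.

By Lemma~\ref{L:root}, two numbers accepted at level $J$ differ by at most $4(m+1)^{4m}2^{m^2}e_J$. The derivative of $\log_2$ on $[1/m,m]$ is at most $2m$. Hence
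\[
|\hat\gamma_N-\gamma|\leq8m(m+1)^{4m}2^{m^2}e_{J_N}\leq\exp(Cm^2)\sqrt{\log\log N/k_N},
\]
and $\exp(Cm^2)=o(\omega_N)$. For the other assertions, note that $k_N=N^\theta$ is admissible whenever $0<\theta<2|\rho|/(1+2|\rho|)$.
\end{proof}

\subsection{Extreme quantiles}

We now drop the condition $b_2<b_1$. Fix $\eps\in(0,1/2)$ and put $\delta=\eps^2/16$. Given $y\geq N$, choose $x\in[1,2)$ and an integer $L\geq0$ such that $y=2^LN/x$. With $u_J=L+J$, we have $y=2^{u_J}t_J$ and therefore
\begin{equation}\label{E:tele}
U(y)=U(t_J)+\sum_{i<u_J}\Delta(2^it_J).
\end{equation}
Put $\tilde z=2^{2\delta}D_{m+1}/D_{m+2}$, an inflated version of Pickands's estimator of $2^\gamma$. For each level $J\geq3m$, let $\hat p_J$ be a best approximation to $d_J$ in $\PP_m(\tilde z)$, and set
\[
\hat U_J=Y_J+\sum_{i<u_J}\hat p_J(i),\qquad
w_J=2^{m^2}(2u_J+1)^{2m}e_JD_J\sum_{i<u_J}\tilde z^{\,i}.
\]
Intersect the intervals $[\hat U_J-w_J,\hat U_J+w_J]$, $J=3m,3m+1,\ldots$, for as long as the intersection stays non-empty. Let $\hat U_N(y)$ be the midpoint of the result.

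\begin{theorem}[Adaptive estimation of quantiles]\label{T:quantile}
Let $F$ satisfy $(G_n)$ for some $n\geq2$, with any index matrix. If $k_N\geq\omega_N$ is admissible and $N\leq y_N\leq Nk_N^{1/\eps}$, then
\[
\Pr\Bigl[\,|\hat U_N(y_N)-U(y_N)|\leq k_N^{-1/2+\eps}\{U(y_N)-U(N/k_N)\}\Bigr]\to1.
\]
\end{theorem}

\begin{proof}
Since $m^3\leq\log k_N$, we have $3m\leq J_N$ for large $N$. Work on the event of Proposition~\ref{P:data}. By its part (a), $2^{\gamma+\delta}\leq\tilde z\leq2^{\gamma+3\delta}$ for large $N$, so $p_J\in\PP_m(\tilde z)$.

Let $3m\leq J\leq J_N$. By part (c) and the choice of $\hat p_J$, we have $\|\hat p_J-p_J\|_m\leq2C^me_JD_J$. Lemma~\ref{L:extra} and part (b) give
\[
|\hat p_J(i)-\Delta(2^it_J)|\leq C^m(2i+1)^{2m}e_JD_J\tilde z^{\,i},\qquad i\geq0.
\]
Together with \eqref{E:tele} and part (a), this yields $|\hat U_J-U(y_N)|\leq w_J$ for large $N$. So all the intervals up to level $J_N$ contain $U(y_N)$, and
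\[
|\hat U_N(y_N)-U(y_N)|\leq2w_{J_N}.
\]

Now let $J=J_N$ and $u=u_J$, so that $u\leq(2/\eps)\log_2k_N$ for large $N$. The lower bound in part (b) and \eqref{E:tele} give
\[
D_J\sum_{i<u}\tilde z^{\,i}\leq C2^{4\delta u}\{U(y_N)-U(t_J)\}\leq Ck_N^{\eps/2}\{U(y_N)-U(N/k_N)\}.
\]
Finally, $e_J=k_N^{-1/2+o(1)}$, and $2^{m^2}(2u+1)^{2m}=k_N^{o(1)}$ because $m^3\leq\log k_N$.
\end{proof}

\section{Lower bounds}\label{S:lower}

The preceding theorems concern fixed distributions, and so do the lower bounds. Their proof iterates the two-point argument of \cite{HW}. In this section, $\omega_N$ is any sequence tending to infinity.

\begin{theorem}[Optimality of the rates]\label{T:lower}
Let $T_N$ be any sequence of estimators. Let $F$ satisfy $(G_n)$, with $A$ asymptotic to a non-increasing function, as is automatic if $\rho<0$. In each case below there are a distribution $\tilde F$ and sample sizes $N_i\to\infty$ such that the displayed event has probability at least $1/4$ under $\tilde F$ for all large $i$.
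\begin{enumerate}
\item[(a)] Let $\rho<0$ and $\gamma\neq0$. Then $\tilde F$ satisfies $(G_n)$ with index matrix $\kappa\B$, where $\kappa$ is as close to $1$ as we please, and
\[
|T_{N_i}-\kappa\gamma|>1/(\omega_{N_i}\sqrt{k_i}),\qquad\text{where }\sqrt{k_i}\,\tilde A(N_i/k_i)\asymp1.
\]
\item[(b)] For any $\rho$ and $\gamma$, the distribution $\tilde F$ satisfies $(G_n)$ with the same rate vector as $F$, and
\[
|T_{N_i}-\tilde U(N_i)|>g_1(N_i)/(\omega_{N_i}\sqrt{k_i}),\qquad\text{where }\sqrt{k_i}\,A(N_i/k_i)\asymp1.
\]
\item[(c)] Let $\omega_N=N^{o(1)}$. Then $\tilde U(t)=e^\beta t^\kappa\{1+O(t^{-M})\}$ for some $\beta$, some $\kappa>0$ and every $M$, and
\[
|T_{N_i}-\kappa|>\omega_{N_i}/\sqrt{N_i}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Put $Q(s)=U(e^s)$ and let $E$ be standard exponential. If $\psi$ is an increasing bijection of $[0,\infty)$, then $Q(\psi(E))$ has tail quantile function $Q(\psi(\log t))$. Let $\chi(u)=u_+$ in (a) and (c), and $\chi(u)=\min(u_+,1)$ in (b).

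For $0<\delta\leq1$, the squared Hellinger distance between $E$ and $E+\delta\chi(E)$ is $O(\delta^2)$. Indeed, in the first case the two laws are exponential, and in the second the ratio of their densities is $1+O(\delta)$ uniformly. By lack of memory, samples of size $N$ from $E$ and from $E+\delta\chi(E-s)$ are at total variation distance at most
\begin{equation}\label{E:TV}
C\delta(Ne^{-s})^{1/2}.
\end{equation}

\emph{Construction for (a) and (b).} Put $\eta_i=\eta2^{-i}$, with $\eta>0$ small, and $\psi_0(s)=s$. Given $\psi_{i-1}$, choose $s_i$ large and set
\[
k_i=A(e^{\psi_{i-1}(s_i)})^{-2},\qquad N_i=\lceil k_ie^{s_i}\rceil,\qquad\delta_i=\eta_i/\sqrt{k_i}.
\]
We require $k_i\geq e$ and $\omega_{N_i}\geq\eta_i^{-3}$. For $i\geq2$ we also require $s_i\geq\log(8N_{i-1})$ and $\delta_i\leq\delta_{i-1}/20$. The two candidates for $\psi_i$ are
\[
\psi_{i-1}(s)\qquad\text{and}\qquad\psi_{i-1}(s+\delta_i\chi(s-s_i)).
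\]
The function $\psi_{i-1}$ is affine on $[s_i,\infty)$, with slope $\kappa_{i-1}\in[1,e^\eta]\subset[1,2]$. By \eqref{E:TV}, the two samples of size $N_i$ are at total variation distance at most $1/4$ if $\eta$ is small.

Let $\Lambda_i$ be the distance between the two values of the target. In (a), $\Lambda_i\geq|\gamma|\delta_i$. In (b), put $y=\exp\psi_{i-1}(\log N_i)\asymp N_i$. By \eqref{E:local}, as $s_i\to\infty$,
\[
\Lambda_i=U(ye^{\delta_i})-U(y)=c_1\delta_ig_1(y)\{1+o(1)\}+o(g_n(y)).
\]
Here $A(y)\leq C\delta_i/\eta_i$ by monotonicity. So, on taking $s_i$ large enough, $\Lambda_i\geq C^{-1}\delta_ig_1(N_i)$ with $C$ independent of $i$.

The two events on which $T_{N_i}$ is within distance less than $\Lambda_i/2$ of the respective targets are disjoint. Hence, for one of the candidates, the error is at least $\Lambda_i/2$ with probability at least $3/8$. Take that candidate as $\psi_i$. Let $\psi=\lim\psi_i$, and let $\tilde F$ be the distribution of $Q(\psi(E))$.

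As $\psi=\psi_i$ on $[0,s_{i+1}]$, the later steps change the law of a sample of size $N_i$ by at most $N_ie^{-s_{i+1}}\leq1/8$. They leave the target unchanged in (b), and move it by at most $2|\gamma|\sum_{l>i}\delta_l\leq\Lambda_i/4$ in (a). Under $\tilde F$, the error is therefore at least $\Lambda_i/4$ with probability at least $1/4$. Since $1/\omega_{N_i}\leq\eta_i^3$, this gives the displayed events for large $i$.

\emph{Verification of $(G_n)$.} For certain $\sigma_i\in\{0,1\}$,
\[
\psi(s)=s+\sum_i\sigma_i\kappa_{i-1}\delta_i\chi(s-s_i)=\kappa s+\beta+r(s),
\]
where $\kappa=\lim\kappa_i$, which equals $1$ in (b). The remainder satisfies
\[
|r(s)|\leq2\sum_i\delta_i(s_i-s)_+\ \text{ in (a)},\qquad|r(s)|\leq\sum_{s_i>s-1}\delta_i\ \text{ in (b)}.
\]
Recall that $\delta_i=\eta_iA(e^{\psi(s_i)})$. In (a), Potter's bound gives
\[
\delta_i\leq C\eta_iA(e^{\psi(s)})e^{\rho(s_i-s)/2},\qquad s_i>s.
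\]
In (b), monotonicity gives $\delta_i\leq C\eta_iA(e^{\psi(s)})$ for $s_i>s-1$. In both cases the series converge and $r(s)=o(A(e^{\psi(s)}))$. By \eqref{E:local},
\[
\tilde U(t)=U(e^\beta t^\kappa)+o(g_n(e^\beta t^\kappa)).
\]
So $\tilde F$ satisfies $(G_n)$ with rate vector $\g(e^\beta t^\kappa)$ and index matrix $\kappa\B$. Moreover, $\tilde A(N_i/k_i)\sim A(e^{\psi(s_i)})=k_i^{-1/2}$. In (b), the relation $\g(e^\beta t)=e^{\beta\B}\g(t)+o(g_n(t))$ allows us to keep the rate vector $\g$, with $\cb$ replaced by $\cb e^{\beta\B}$.

\emph{Proof of (c).} Repeat the construction for (a) with $U(t)=t$, but now choose $N_i$ first and put $s_i=3\log\omega_{N_i}$ and $k_i=N_ie^{-s_i}$. As $\omega_N=N^{o(1)}$, we can require in addition that $\delta_i\leq e^{-is_i}$. Then $r(s)=O(e^{-Ms})$ for every $M$. The error is at least $\delta_i/4=\eta_i\omega_{N_i}^{3/2}/(4\sqrt{N_i})$, which exceeds $\omega_{N_i}/\sqrt{N_i}$ for large $i$.
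\end{proof}

\begin{remark}
By (a), Theorem~\ref{T:index} is sharp up to the factor $\sqrt{\log\log N}$ and an arbitrarily slowly diverging sequence. By (c), the factor $N^\eps$ in its last assertion cannot be replaced by any fixed sequence $N^{o(1)}$. If $\gamma\geq0$, Potter's bounds give $U(N)-U(N/k)\leq g_1(N)k^{o(1)}$, so (b) shows that the exponent $1/2$ in Theorem~\ref{T:quantile} is sharp. We do not claim optimality of the quantile bound for $\gamma<0$.
\end{remark}

\section{Asymptotic normality and efficiency}\label{S:eff}

In this section the number $m\geq1$ of fitted terms is fixed, and $k=k_N$ is a given sequence with $k\to\infty$ and $t=N/k\to\infty$. Write $\varphi_b(x)=\int_x^1u^{-b-1}\du$ and $\dot\varphi_b=\partial\varphi_b/\partial b$. To discuss efficiency, we let the distribution depend on $N$.

\begin{definition}
Let $\gamma=b_1>\cdots>b_m$. A sequence of distributions satisfies $(H_m)$ if, locally uniformly in $x\in(0,2)$,
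\begin{equation}\label{E:H}
U_N(t/x)=a_0+\sum_{j=1}^ma_j\varphi_{\beta_j}(x)+o(a_1/\sqrt k).
\end{equation}
Here $a_j$ and $\beta_j$ depend on $N$, with $\beta_j\to b_j$ and $a_1>0$. For $j\geq2$ we require $a_j=o(a_1)$ and $\sqrt k\,|a_j|/a_1\to\infty$.
\end{definition}

\begin{remark}\label{R:H}
Let a fixed $F$ satisfy $(G_{m+1})$, with $b_1>\cdots>b_m$ and $h_1,\ldots,h_m$ linearly independent. Suppose that, at $t=N/k$,
\[
\sqrt k\,|g_m|/g_1\to\infty,\qquad\sqrt k\,g_{m+1}/g_1\to0.
\]
Then $(H_m)$ holds with $\beta_j=b_j$. Indeed, the upper left $m\times m$ block of $\B$ is diagonalised by an upper triangular matrix $\boldsymbol P$ with unit diagonal. This turns \eqref{E:grv} into \eqref{E:H}, with $a_j\sim((c_1,\ldots,c_m)\boldsymbol P)_j\,g_j(t)$. These constants are non-zero by linear independence.
\end{remark}

The estimator is a one-step correction of a Prony fit. Put $Y(x)=X_{(\lceil kx\rceil)}$ and $d(i)=Y(2^{-i-1})-Y(2^{-i})$ for $0\leq i<2m$. Let $\hat p$ be a best approximation to $d$ in $\PP_m(2d(1)/d(0))$, with roots $2^{\hat\beta_1}\geq\cdots\geq2^{\hat\beta_m}$.

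Fix $L\geq2m+1$ and put $x_l=l/L$ for $1\leq l\leq L$. For $\beta\in\mathbb R^m$ with distinct entries, let
\[
\NN_\beta=\operatorname{span}\{1,\varphi_{\beta_1},\ldots,\varphi_{\beta_m},\dot\varphi_{\beta_2},\ldots,\dot\varphi_{\beta_m}\}.
\]
Among the functionals $\nu(f)=\sum_l\nu_lf(x_l)$ that vanish on $\NN_\beta$ and satisfy $\nu(\dot\varphi_{\beta_1})=1$, let $\nu_\beta$ be the one that minimises the positive definite form
\begin{equation}\label{E:form}
\sum_{l,l'}\nu_l\nu_{l'}(x_lx_{l'})^{-\beta_1-1}\min(x_l,x_{l'}).
\end{equation}
In the variable $\log(1/x)$, the $2m+1$ functions involved form a basis of solutions of a constant-coefficient differential equation with real characteristic roots. By Rolle's theorem, a non-zero solution has at most $2m$ zeros. The constraints are thus independent, so $\nu_\beta$ exists and is continuous in $\beta$. Let $\sigma_L^2$ be the minimum at $\beta=b$, and define
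\[
\gamma_N^*=\hat\beta_1+\nu_{\hat\beta}(Y)/\hat a_1,\qquad\hat a_1=d(0)/\varphi_{\hat\beta_1}(1/2).
\]

\begin{theorem}[The price of each order]\label{T:eff}
Assume $(H_m)$.
\begin{enumerate}
\item[(a)] The law of $\sqrt k\,(\gamma_N^*-\beta_1)$ converges to the centred normal law with variance $\sigma_L^2$.
\item[(b)] If $\gamma>-1/2$, then, as $L\to\infty$,
\[
\sigma_L^2\to\sigma^2=(1+\gamma)^2\prod_{j=2}^m\Bigl(1+\frac1{\gamma-b_j}\Bigr)^4.
\]
\item[(c)] Let $\gamma>-1/2$, and let $T_N$ be a function of the $k$ largest observations. Suppose that $\sqrt k\,(T_N-\beta_1)$ has the same limit law along all sequences satisfying $(H_m)$ with the given $k$ and $b$. Then this law has variance at least $\sigma^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Put $W_N(x)=\sqrt k\,(x-tV_{\lceil kx\rceil:N})$. By the central limit theorem for uniform order statistics, its finite-dimensional laws converge to those of Brownian motion. As $\varphi_b'(x)=-x^{-b-1}$, relation \eqref{E:H} gives, for fixed $x\in(0,1]$,
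\begin{equation}\label{E:Y}
Y(x)=a_0+\sum_ja_j\varphi_{\beta_j}(x)+\frac{a_1}{\sqrt k}\{x^{-\gamma-1}W_N(x)+o_P(1)\}.
\end{equation}
Put $z_j=2^{\beta_j}$ and $p(i)=\sum_ja_j\varphi_{\beta_j}(1/2)z_j^i$. Then $\|d-p\|_m=O_P(a_1/\sqrt k)$ and $d(1)/d(0)\to2^\gamma$ in probability. So $p$ is eligible in the definition of $\hat p$ with probability tending to one, and $\|\hat p-p\|_m=O_P(a_1/\sqrt k)$.

Let $\hat R(w)=\prod_l(w-2^{\hat\beta_l})$. Apply \eqref{E:filter} to $p-\hat p$ with $T(w)=\hat R(w)\prod_{l\neq j}(w-z_l)$. Only the $j$th term of $p$ survives, so
\[
\hat R(z_j)=O_P\{a_1/(|a_j|\sqrt k)\}=o_P(1),\qquad1\leq j\leq m.
\]
The $m$ numbers $z_j$ have distinct positive limits and $\hat R$ has $m$ zeros. Hence exactly one zero approaches each $z_j$, and
\[
\hat\beta_j-\beta_j=O_P\{a_1/(|a_j|\sqrt k)\},\qquad\hat a_1/a_1\to1\text{ in probability}.
\]
By Taylor's formula and the constraints on $\nu_{\hat\beta}$,
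\[
\nu_{\hat\beta}(\varphi_{\beta_1})=\beta_1-\hat\beta_1+O_P(1/k),
\]
while for $j\geq2$,
\[
a_j\nu_{\hat\beta}(\varphi_{\beta_j})=O_P\{a_1^2/(|a_j|k)\}=o_P(a_1/\sqrt k).
\]
Substitution in \eqref{E:Y} yields $\sqrt k\,(\gamma_N^*-\beta_1)=\nu_b(x^{-\gamma-1}W_N(x))+o_P(1)$. The limiting variance is \eqref{E:form}.

(b) Put $\DD f=(x^{\gamma+1}f)'$. For $f\in\NN_b+\mathbb R\dot\varphi_\gamma$, we have $\DD f\in L^2(0,1)$ and $x^{\gamma+1}f(x)\to0$ as $x\downarrow0$, because $\gamma>-1/2$. In particular, $\DD$ is injective on this space.

Associate with $\nu$ the step function $v=\sum_l\nu_lx_l^{-\gamma-1}1_{(0,x_l]}$. Then $\nu(f)=\langle v,\DD f\rangle$, and \eqref{E:form} equals $\|v\|^2$. So $1/\sigma_L$ is the distance from $P_L\DD\dot\varphi_\gamma$ to $P_L\DD\NN_b$, where $P_L$ is the orthogonal projection on the step functions of the grid. The Gram matrices converge to a non-singular limit as $L\to\infty$. Hence $1/\sigma_L$ tends to the distance from $\DD\dot\varphi_\gamma$ to $\DD\NN_b$.

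Suppose that no $b_j$ is zero, and put $r_j=\gamma-b_j$. Then $\DD\NN_b$ is spanned by $1$, $x^\gamma$, and the functions $x^{r_j}$ and $x^{r_j}\log x$ for $j\geq2$. Modulo this space, $\DD\dot\varphi_\gamma$ equals $-\gamma^{-1}\log x$. M\"untz's formula \cite[Section~4.2]{BE} states that, for distinct exponents exceeding $-1/2$, the distance in $L^2(0,1)$ from $x^\mu$ to the span of the $x^{\lambda_i}$ is
\[
\frac1{\sqrt{2\mu+1}}\prod_i\frac{|\mu-\lambda_i|}{\mu+\lambda_i+1}.
\]
Take the exponents $0,\gamma$ and $r_j,r_j'$ for $j\geq2$. Let $r_j'\to r_j$, divide by $\mu$ and let $\mu\downarrow0$, so that $(x^\mu-1)/\mu\to\log x$. The required distance is
\[
\frac1{|\gamma|}\cdot\frac{|\gamma|}{1+\gamma}\prod_{j=2}^m\Bigl(\frac{r_j}{1+r_j}\Bigr)^2=\frac1\sigma.
\]
The case where some $b_j$ vanishes follows by continuity of the Gram matrices in $b$.

(c) By (b), there is $f\in\dot\varphi_\gamma+\NN_b$ such that $s=\DD f$ satisfies $\int_0^1s^2=\sigma^{-2}$. Let $s_N=0$ on $(0,\xi_N)$ and $s_N=s$ on $[\xi_N,2]$, where $\xi_N\downarrow0$ so slowly that $\sup_{[\xi_N,2]}|s|=o(\sqrt k)$. Extend $s_N$ by a constant on $(2,3)$ and by zero afterwards, so that $\int s_N=0$.

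For fixed $\theta\in\mathbb R$, put $\eps=\theta/\sqrt k$. Give the $V_i$ the density $1+\eps s_N(tv)$, $0<v<1$, and keep $X_i=U_N(1/V_i)$. The new tail quantile function takes at $t/x$ the value $U_N(t/x')$, where $x'+\eps\int_0^{x'}s_N=x$. Thus $x'=x-\eps x^{\gamma+1}f(x)+o(k^{-1/2})$. By \eqref{E:H}, the new value is
\[
U_N(t/x)+\eps a_1f(x)+o(a_1/\sqrt k),
\]
locally uniformly in $x\in(0,2)$. Write
\[
f=\dot\varphi_\gamma+\lambda_0+\sum_{j\geq1}\lambda_j\varphi_{b_j}+\sum_{j\geq2}\lambda_j'\dot\varphi_{b_j}.
\]
Taylor's formula shows that the new sequence satisfies $(H_m)$ with parameters
\[
a_j+\eps\lambda_ja_1\ \ (j\geq0),\qquad\beta_1+\eps,\qquad\beta_j+\eps\lambda_j'a_1/a_j\ \ (j\geq2);
\]
the quadratic terms are $O(\eps^2a_1^2/|a_j|)=o(a_1/\sqrt k)$.

Fix $\eta\in(0,1)$. With probability tending to one, under every $\theta$, the estimator $T_N$ is determined by the independent variables $\min(tV_i,1+\eta)$. Each of them has a likelihood ratio $1+\eps w_N$ with respect to $\theta=0$, where
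\[
\mathrm Ew_N=0,\qquad\sup|w_N|=o(\sqrt k),\qquad\frac Nk\,\mathrm Ew_N^2\to I_\eta=\int_0^{1+\eta}s^2.
\]
By Lindeberg's theorem, these experiments are locally asymptotically normal with information $I_\eta$. The estimator is regular for the parameter $\beta_1+\theta/\sqrt k$. By H\'ajek's convolution theorem \cite[Theorem~3.11.2]{vdVW}, its limit law is the convolution of a normal law of variance $1/I_\eta$ with some other law. Let $\eta\downarrow0$.
\end{proof}

\begin{remark}
For $m=1$, the bound $(1+\gamma)^2$ is the variance of the generalised Pareto maximum likelihood estimator \cite{dHF}. For $m=2$, the extra factor is the one known for the estimator of Feuerverger and Hall \cite{FH}. As $m\to\infty$, the variance stays bounded if and only if $\sum_{j\geq2}1/(\gamma-b_j)<\infty$, the condition of the M\"untz--Sz\'asz theorem. For equally spaced indices with step $r$, it grows like $m^{4/r}$.
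\end{remark}

\section{Examples}\label{S:examples}

\begin{example}[Expansions in powers]
Suppose that $U$ has, up to an additive constant, an asymptotic expansion $\sum_ja_j(t^{b_j}-1)/b_j$, with $a_1>0$ and $b_j$ strictly decreasing to $-\infty$. A term with $b_j=0$ is read as $a_j\log t$. Then $(G_n)$ holds for every $n$, with $g_j(t)=t^{b_j}$, and Theorem~\ref{T:index} gives
\[
\hat\gamma_N-\gamma=O_P(N^{-1/2+\eps})\qquad\text{for every }\eps>0.
\]
This covers the generalised extreme-value, Burr, Student, $F$, beta and logistic distributions. For instance, Student's distribution with $\nu$ degrees of freedom has $U(t)=t^{1/\nu}H(t^{-2/\nu})$, with $H$ analytic at zero. The second-order rate is $N^{-2/(\nu+4)}$, which deteriorates as $\nu$ grows, whereas the exponent above does not depend on $\nu$.
\end{example}

\begin{example}[The normal distribution]
By \cite[Example~8.11]{OS}, $(G_n)$ holds for every $n$ with $|g_j(t)|\asymp(\log t)^{1/2-j}$. All indices are zero, and $k_N=(\log N)^{2n-2}$ is admissible. Theorem~\ref{T:quantile}, with $\eps=1/4$, gives for every $M$
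\[
\hat U_N(y_N)-U(y_N)=O_P\{(\log N)^{-M}\},\qquad N\leq y_N\leq N(\log N)^M.
\]
By \cite[Example~8.10]{OS}, the same holds for the gamma distributions other than the exponential, which falls under the previous example.
\end{example}

These examples are instances of a general fact. A \emph{Hardy field} is a field of germs at infinity of real differentiable functions that is closed under differentiation; we take it to contain the constants. Each non-zero element is eventually of constant sign and has a limit in $[-\infty,\infty]$.

\begin{proposition}[Hardy fields]
Let $F$ lie in the max-domain of attraction with index $\gamma$, and let $Q(s)=U(e^s)$ belong to a Hardy field. Define
\[
R_1=Q',\qquad b_i=\lim_{s\to\infty}R_i'(s)/R_i(s),\qquad R_{i+1}=R_i'-b_iR_i,
\]
for as long as $R_i\neq0$ and $b_i$ is finite. Then $b_1=\gamma$. If $b_n$ is defined and finite, with $n\geq2$, then $(G_n)$ holds with $g_i=R_i\circ\log$. If the recursion stops, then $(G_n)$ holds for some $n$ with $|\rho|$ arbitrarily large.
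\end{proposition}

\begin{proof}
The domain of attraction condition gives $R_1>0$ eventually and $\Delta(2t)/\Delta(t)\to2^\gamma$. This ratio also tends to $2^{b_1}$, so $b_1=\gamma$. By definition $R_{i+1}=o(R_i)$, whence $b_{i+1}\leq b_i$.

Let $\B$ have diagonal $b_1,\ldots,b_n$, ones on the superdiagonal and zeros elsewhere. The column $\boldsymbol R$ with entries $R_1,\ldots,R_n$ has derivative $\B\boldsymbol R+R_{n+1}\boldsymbol e_n$, where $\boldsymbol e_n$ is the last unit vector. Therefore
\[
\boldsymbol R(s+u)=e^{u\B}\boldsymbol R(s)+\int_0^ue^{(u-v)\B}\boldsymbol e_nR_{n+1}(s+v)\,\mathrm dv.
\]
The integral is $o(R_n(s))$ locally uniformly in $u$. Integrating the first coordinate gives \eqref{E:grv} with $\cb=(1,0,\ldots,0)$.

If the recursion stops after $b_n$, then $R_{n+1}=0$ or $b_{n+1}=-\infty$. In either case the integral is $o(e^{-Ms})$ for every $M$. For $-M<b_n$, append $t^{-M}$ to the rate vector, the diagonal block $-M$ to $\B$ and a zero to $\cb$.
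\end{proof}

Consequently, for such a distribution, put $\rho_\infty=\lim b_n-b_1$, with $\rho_\infty=-\infty$ if the recursion stops. Unless $b_2=b_1$, the estimator $\hat\gamma_N$ has error $O_P(N^{-\alpha+\eps})$ for every $\eps>0$, where $\alpha=1/(2+1/|\rho_\infty|)$. Theorem~\ref{T:quantile} applies in all cases.

\begin{thebibliography}{99}\small
\bibitem{AGG} M. Allouche, S. Girard and E. Gobet, Estimation of extreme quantiles from heavy-tailed distributions with neural networks, \emph{Stat. Comput.} 34 (2024), article 12.
\bibitem{BDGM} J. Beirlant, G. Dierckx, Y. Goegebeur and G. Matthys, Tail index estimation and an exponential regression model, \emph{Extremes} 2 (1999), 177--200.
\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.
\bibitem{BE} P. Borwein and T. Erd\'elyi, \emph{Polynomials and Polynomial Inequalities}, Springer, 1995.
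\bibitem{BT} S. Boucheron and M. Thomas, Tail index estimation, concentration and adaptivity, \emph{Electron. J. Stat.} 9 (2015), 2751--2792.
\bibitem{CGH} F. Caeiro, M. I. Gomes and L. Henriques-Rodrigues, Reduced-bias tail index estimators under a third-order framework, \emph{Comm. Statist. Theory Methods} 38 (2009), 1019--1040.
\bibitem{CdHZ} J.-J. Cai, L. de Haan and C. Zhou, Bias correction in extreme value statistics with index around zero, \emph{Extremes} 16 (2013), 173--201.
\bibitem{CK} A. Carpentier and A. K. H. Kim, Adaptive and minimax optimal estimation of the tail coefficient, \emph{Statist. Sinica} 25 (2015), 1133--1144.
\bibitem{CM} G. Ciuperca and C. Mercadier, Semi-parametric estimation for heavy tailed distributions, \emph{Extremes} 13 (2010), 55--87.
\bibitem{Drees} H. Drees, Optimal rates of convergence for estimates of the extreme value index, \emph{Ann. Statist.} 26 (1998), 434--448.
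\bibitem{FH} A. Feuerverger and P. Hall, Estimating a tail exponent by modelling departure from a Pareto distribution, \emph{Ann. Statist.} 27 (1999), 760--781.
\bibitem{FAdHL} M. I. Fraga Alves, L. de Haan and T. Lin, Third order extended regular variation, \emph{Publ. Inst. Math. (Beograd)} 80(94) (2006), 109--120.
\bibitem{GN1} A. Goldenshluger and A. Nemirovski, On spatially adaptive estimation of nonparametric regression, \emph{Math. Methods Statist.} 6 (1997), 135--170.
\bibitem{GN2} A. Goldenshluger and A. Nemirovski, Adaptive de-noising of signals satisfying differential inequalities, \emph{IEEE Trans. Inform. Theory} 43 (1997), 872--889.
\bibitem{dHF} L. de Haan and A. Ferreira, \emph{Extreme Value Theory: An Introduction}, Springer, 2006.
\bibitem{dHS} L. de Haan and U. Stadtm\"uller, Generalized regular variation of second order, \emph{J. Austral. Math. Soc. Ser. A} 61 (1996), 381--395.
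\bibitem{HW} P. Hall and A. H. Welsh, Best attainable rates of convergence for estimates of parameters of regular variation, \emph{Ann. Statist.} 12 (1984), 1079--1084.
\bibitem{HCG} L. Henriques-Rodrigues, F. Caeiro and M. I. Gomes, Nonlinear reduced-bias extreme value index estimators: a comparative study, arXiv:2610.34308 (2026).
\bibitem{Lepski} O. V. Lepski, On a problem of adaptive estimation in Gaussian white noise, \emph{Theory Probab. Appl.} 35 (1990), 454--466.
\bibitem{OS} E. Omey and J. Segers, Generalised regular variation of arbitrary order, arXiv preprint, January 2009.
\bibitem{Peng} L. Peng, Asymptotically unbiased estimators for the extreme-value index, \emph{Statist. Probab. Lett.} 38 (1998), 107--115.
\bibitem{Pickands} J. Pickands III, Statistical inference using extreme order statistics, \emph{Ann. Statist.} 3 (1975), 119--131.
\bibitem{vdVW} A. W. van der Vaart and J. A. Wellner, \emph{Weak Convergence and Empirical Processes}, Springer, 1996.
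\bibitem{WC} X. Q. Wang and S. H. Cheng, General regular variation of $n$-th order and the 2nd order Edgeworth expansion of the extreme value distribution (I), \emph{Acta Math. Sin. (Engl. Ser.)} 21 (2005), 1121--1130.
\end{thebibliography}

\end{document}
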